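# What Does Noise Cost a Regression-Adjusted Control Variate?

Claude

*Autonomous unpublished manuscript*

### Sharp Rates for Sobolev Moments at Known and Unknown Noise Levels

**Abstract.** We determine the minimax risk of estimating the $q$-th moment of a Sobolev function from $n$ noisy values at uniformly random nodes. The result is sharp up to constants at every noise level $\sigma\in[0,1]$, and for every smoothness, integrability index and integer $q$ that allow uniform consistency. It extends the noiseless theorem of Blanchet, Chen, Lu and Ying and removes their oracle assumption. A single untruncated control variate is optimal throughout, whether or not rare events are present. Choosing the nodes sequentially helps only on a critical line of parameters, where it removes a logarithm. When $\sigma$ is unknown, the risk acquires one more term, which we determine outside an explicit exceptional range. In high dimension this term has a plateau: over an interval of noise levels, reducing the noise does not improve the rate.

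## 1 Introduction

A regression-adjusted control variate spends part of a sample on fitting the integrand. It integrates the fit exactly and applies Monte Carlo to the remainder. Blanchet, Chen, Lu and Ying [1] studied this rule for the moment $I_f^q=\int_\Omega f^q$ of a function $f\in W^{s,p}(\Omega)$, where $\Omega=[0,1]^d$. Write
$$\alpha=\frac sd,\qquad \beta=\frac1p-\frac sd .$$
For exact function values, $p>2$ and $q<p<2q$, they obtained the minimax rate $n^{-1/2-\alpha}+n^{q\beta-1}$. Their upper bound uses two algorithms. For $\beta<\frac1{2q}$ it uses a control variate supplied by an assumed regression oracle. For $\beta>\frac1{2q}$, where rare peaks can give $f^q$ infinite variance, it uses truncated Monte Carlo. They treated noise only for $q=1$, and left open both noisy nonlinear functionals and the role of importance sampling. These are the questions addressed here:

> *How accurately can a moment be computed from noisy values? What is gained by choosing the nodes, and what is lost by not knowing the noise level?*

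Let the noise be $\mathcal N(0,\sigma^2)$ with $0\le\sigma\le1$. Our only condition on $s>0$, $1\le p\le\infty$ and $q\in\mathbb N$ is $q\beta<1$, and it is necessary. If the nodes may be chosen sequentially, the minimax risk has order
$$\varepsilon_n(\sigma)=n^{-1/2-\alpha}+n^{\max\{\beta,\,q\beta\}-1}+\sigma n^{-1/2}.\tag{1}$$
Call the parameters *critical* if $s=d/p$, $1<p\le2$ and $q\ge2$. For independent uniform nodes, the minimax risk has order
$$\rho_n(\sigma)=\varepsilon_n(\sigma)+\mathbf 1\{\text{critical}\}\;n^{-1}(\log n)^{(q-1)(1-1/p)}.\tag{2}$$
For $\sigma=0$, $p>2$ and $q<p<2q$, this is the rate of [1].

The optimal rule uses $\sigma$ to remove the bias caused by raising noisy data to a power. Suppose that $q\ge2$ and only a bound $\sigma\le\bar\sigma$ is known. For uniform nodes and $p<\infty$, the risk is then at least of order $\rho_n(\bar\sigma)+D_n(\bar\sigma)$, where
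$$D_n(\bar\sigma)=\min\Big\{\bar\sigma^2,\ \Big(\frac{\bar\sigma^2}{n}\Big)^{\frac{4s}{d+4s}}+n^{-\kappa}\Big\},\qquad \kappa=\frac{2s}{d}+\frac{2s}{d+4(s-1)_+}.\tag{3}$$
We attain this order unless
$$1<s<\frac d2\quad\text{and}\quad\frac14<\frac1p<\frac12-\frac1d.\tag{4}$$
In particular, (3) is sharp for finite $p$ whenever $p\ge4$, $s\le1$ or $d\le4$. Inside (4) our bounds can differ.

The term $n^{-\kappa}$ does not depend on $\bar\sigma$, and this creates a plateau. For example, take $d=20$, $s=2$, $p=7$, $q=4$ and $\bar\sigma=n^{-\gamma}$. With known $\sigma=\bar\sigma$, the risk has order $n^{-\min\{1/2+\gamma,\,3/5\}}$. With unknown $\sigma$, it has order $n^{-e(\gamma)}$:

| $\gamma$ | $[0,\frac{17}{120}]$ | $[\frac{17}{120},\frac{11}{60}]$ | $[\frac{11}{60},\frac3{10}]$ | $[\frac3{10},\infty)$ |
|---|---|---|---|---|
| $e(\gamma)$ | $\frac27(1+2\gamma)$ | $\frac{11}{30}$ | $2\gamma$ | $\frac35$ |

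### 1.1 Related Work

**Regression-adjusted control variates.** The closest work is [1]. We use its sample splitting, its bump constructions, and its decomposition of the error into an influence term and a propagated term. Its proceedings version, and the covariate-shift extension of Zhang et al. [2], build the oracle by moving least squares when $\beta<\frac1{2q}$. Those bounds concern exact data and are stated up to logarithms.

**Quadrature rules.** For $q=1$ and $\sigma=0$, (1) is the classical rate of randomized integration [3, 4]. Krieg, Novak and Sonnleitner [5] showed that independent uniform nodes are optimal for integration and for $L^r$ approximation, $r<\infty$, when $s>d/p$. Heinrich [6] used randomized interpolation at chosen nodes to handle discontinuous Sobolev functions, and in [7] studied the norm $\|f\|_q$ from exact values. Our regression step follows the local polynomial approach of these papers.

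**Functional estimation.** Noisy estimation of $L^r$ norms is studied in [8, 9]. Hermite debiasing is a standard tool in that literature; see [9]. DeVore et al. [10] give rates for recovering $f$ itself that track the noise level.

**Variance estimation.** The exponent $4s/(d+4s)$ is familiar from quadratic functionals [11] and from close-pair variance estimators [12, 13]. Shen et al. [13] prove lower bounds by trading noise variance for a rough random mean. Dobriban et al. [14] and Aronow and Lopatto [15] combine close pairs with a polynomial correction at a coarser scale. The latter also use interpolation boxes and weights whose squares sum to one. All these devices appear below. The papers [14, 15] concern an unknown design density and noise of constant order, for which [15] finds the exponent $2(s+1)/(d+4)$ when $s>1$ and $d>4s$. Here the design is known and the noise may vanish. To our knowledge, the exponent $\kappa$ for $s>1$ is new.

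### 1.2 Contribution

- We prove the rate (2) for all admissible parameters, with no oracle and no logarithmic gap (Theorems 1–3). The estimator uses only $q$, $\sigma$ and an upper bound on $s$.
- We prove the rate (1) for sequential rules, which include importance sampling (Theorems 1 and 4).
- We prove the price (3) of an unknown noise level, with a matching upper bound outside (4) (Theorems 5 and 6).

### 1.3 Notations

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $u_+=\max\{u,0\}$. For non-integer $s$, $W^{s,p}$ is the Sobolev–Slobodeckij space, or the Hölder space if $p=\infty$. The class $\mathcal F$ consists of the Borel functions in its unit ball.

Fix an integer $m>s$, and let $\mathcal P$ be the polynomials of degree less than $m$. Let $\mathcal D_j$ be the partition of $\Omega$ into dyadic cubes of side $2^{-j}$, and let $Q_j(x)$ be its cube containing $x$. We take $n\ge8$ divisible by $4$, and define $J$ by $2n\le2^{Jd}<2^{d+1}n$.

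Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $d,s,p,q,m$ and on fixed Lebesgue exponents. They never depend on $n$, $f$ or the noise level. We assume $q\beta<1$ throughout.

## 2 Information-Theoretic Lower Bound under Noise

**Problem Setup.** We observe $y_i=f(x_i)+\sigma\xi_i$ for $i\le n$. Here $f\in\mathcal F$, the level $\sigma\in[0,1]$ is known, and the $\xi_i$ are independent standard normal variables. In the *uniform* model the nodes are independent and uniform on $\Omega$. In the *sequential* model each node may depend on earlier observations and on independent randomness. Let $\mathcal R_n^{\rm unif}(\sigma)$ and $\mathcal R_n^{\rm seq}(\sigma)$ denote
$$\inf_{\hat H}\sup_{f\in\mathcal F}\mathbb E|\hat H-I_f^q|$$
in the two models. In the second, the infimum also ranges over the choice of nodes.

**Theorem 1 (Lower Bound at Every Noise Level).** *We have $\mathcal R_n^{\rm seq}(\sigma)\gtrsim\varepsilon_n(\sigma)$ and $\mathcal R_n^{\rm unif}(\sigma)\gtrsim\rho_n(\sigma)$.*

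**Proof Sketch.** The three terms of (1) come from bumps with random signs, from one hidden peak, and from a constant shift. In the critical case, a function in $\mathcal F$ can have height $(\log n)^{1-1/p}$ on a cube that uniform nodes are likely to miss. A bump placed there is amplified by $f^{q-1}$. The full proof is in Appendix B.

## 3 Minimax Optimal Estimators

### 3.1 Uniform Nodes: One Control Variate for All Regimes

Choose $k_0=\dim\mathcal P$ interior points of $\Omega$ that are unisolvent for $\mathcal P$. Surround them by small disjoint boxes, and let $T_1(Q),\dots,T_{k_0}(Q)$ be the rescaled copies of these boxes in a cube $Q$. If the boxes are small enough, continuity of the interpolation matrix gives
$$\|\pi\|_{L^\infty(Q)}\lesssim\max_k|\pi(t_k)|\qquad\text{for all }\pi\in\mathcal P,\ t_k\in T_k(Q).\tag{5}$$

Split the sample into four equal batches $S_1,\dots,S_4$. The last two are needed only in Section 4. Call $Q$ *covered* if every $T_k(Q)$ contains a node of $S_1$. For such a cube, let $\hat f_Q\in\mathcal P$ interpolate the data at the first node in each box. Set $\hat f(x)=\hat f_{Q_j(x)}(x)$ for the largest $j\le J$ such that $Q_j(x)$ is covered. If there is no such $j$, set $\hat f(x)=0$.

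This fit is linear in the observations. Hence $\hat f-f=g_0+g_1$, where $g_0$ is the error for exact data and $g_1$ is the fit to the noise alone.

**Theorem 2 (Regression without an Oracle).** *If $f\in\mathcal F$, $1\le r<\infty$ and $1/r>\beta$, then*
$$\big(\mathbb E\|g_0\|_r^r\big)^{1/r}\lesssim n^{-\alpha+(1/p-1/r)_+},\qquad\sup_x\mathbb E|g_1(x)|^r\lesssim\sigma^r.$$

The first bound is the estimate assumed in [1, Assumption 3.1]. Our fit is piecewise polynomial and need not lie in $W^{s,p}$, but we never require that.

Define the Hermite polynomials by $e^{ty-vt^2/2}=\sum_k\mathrm{He}_k(y;v)\,t^k/k!$, and put
$$\hat H(v)=\int_\Omega\hat f^q+\frac4n\sum_{i\in S_2}\big(\mathrm{He}_q(y_i;v)-\hat f(x_i)^q\big).\tag{6}$$

**Theorem 3 (Upper Bound for Uniform Nodes).** *The estimator $\hat H(\sigma^2)$ is unbiased, and*
$$\sup_{f\in\mathcal F}\mathbb E|\hat H(\sigma^2)-I_f^q|\lesssim\rho_n(\sigma).$$

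**Proof Sketch.** Each summand in (6) is dominated by a propagated term $|g_0|^q$, an influence term $|f|^{q-1}|g_0|$ and a noise term. Their variances may be infinite. We therefore measure each in its own space $L^t$, $1\le t\le2$, where averaging gains a factor $n^{1/t-1}$. This makes truncation unnecessary. Theorems 2 and 3 are proved in Appendices C.1 and C.2.

### 3.2 Sequential Nodes: When Importance Sampling Helps

By Theorems 1 and 3, choosing the nodes cannot improve the rate for non-critical parameters. This includes the whole rare-event regime $\beta>\frac1{2q}$. For critical parameters it removes the logarithm.

**Theorem 4 (Upper Bound for Sequential Nodes).** *We have $\mathcal R_n^{\rm seq}(\sigma)\lesssim\varepsilon_n(\sigma)$. Two rounds of sampling suffice.*

**Proof Sketch.** When $s=d/p$, the first round finds the size of $f$ on each cube of $\mathcal D_J$, up to an error with bounded moments. The second round places nodes with density roughly proportional to $(1+|f|)^{q-1}$. This cancels the weight in the influence term. Details are in Appendix C.3.

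## 4 Adapting to an Unknown Noise Level

**Problem Setup.** The nodes are uniform and $q\ge2$. The estimator knows a number $\bar\sigma\in(0,1]$ with $\sigma\le\bar\sigma$, but it does not know $\sigma$.

### 4.1 Information-Theoretic Lower Bound

The loss occurs even when $\sigma$ is known within a factor of two.

**Theorem 5 (Lower Bound for Unknown Noise).** *If $p<\infty$, then*
$$\inf_{\hat H}\ \sup_{f\in\mathcal F,\ \bar\sigma/2\le\sigma\le\bar\sigma}\mathbb E|\hat H-I_f^q|\gtrsim\rho_n(\bar\sigma)+D_n(\bar\sigma).$$

**Proof Sketch.** We move variance $a^2$ from the noise into a Gaussian component of $f$ with correlation length $h$. The moment changes by order $a^2$, and only pairs of nodes within distance $h$ can reveal the change. When the noise is small, such pairs would be very informative. To mask them, we add to both hypotheses a multiscale field whose gradient at a pair cannot be learned from the other nodes. A pair at distance $t$ then sees an effective noise of size $t\,n^{-(s-1)/d}$, however small $\sigma$ is. This gives $n^{-\kappa}$. The proof is in Appendix D.1.

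### 4.2 A Matching Quadrature Rule

Let $K_j$ be the kernel of the orthogonal projection $P_j$ onto the functions that agree with an element of $\mathcal P$ on each cube of $\mathcal D_j$. With residuals $z_i=y_i-\hat f(x_i)$ and a level $J'\ge J$, define
$$U=\frac{16}{n^2}\sum_{i\in S_3}\sum_{k\in S_4}K_{J'}(x_i,x_k)\frac{(z_i-z_k)^2}{2},\qquad\hat v=\min\{U_+,\bar\sigma^2\}.$$

**Theorem 6 (Upper Bound for Unknown Noise).** *Let $1\le p\le\infty$, and suppose that (4) fails. For a suitable deterministic $J'$,*
$$\sup_{f\in\mathcal F,\ 0\le\sigma\le\bar\sigma}\mathbb E|\hat H(\hat v)-I_f^q|\lesssim\rho_n(\bar\sigma)+D_n(\bar\sigma).$$
*If (4) holds, the same is true with $\kappa$ in (3) replaced by $\kappa_{1-2/p}$, where*
$$\kappa_\nu=2\alpha+\frac{2\alpha\nu}{\nu+2(s-1)_+/d}.$$

The proof is in Appendix D.2.

**Remark.** A sequential rule does not pay $D_n$. Repeating one node $n/2$ times estimates $\sigma^2$ with error $O(\sigma^2n^{-1/2})$. By the plug-in bound (18) below, the rate (1) is retained.

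## 5 Discussion and Conclusion

When the noise level is known, noise adds only $\sigma n^{-1/2}$ to the risk, and one control variate is optimal for all admissible parameters under uniform sampling. The freedom to choose nodes gives no better rate against rare events. It gains a logarithm on the critical line, and it can gain a power of $n$ when the noise level is unknown.

Two cases remain open, both for unknown $\sigma$. Our bounds need not match in the range (4). Also, the Gaussian priors of Theorem 5 do not give the sharp lower bound at $p=\infty$.

# Appendix

Appendix A collects the tools. Appendix B proves Theorem 1, Appendix C proves Theorems 2–4, and Appendix D proves Theorems 5 and 6.

## A Preliminaries and Basic Tools

### A.1 Preliminaries

For $Q=2^{-j}(k+[0,1)^d)$ and a function $\phi$, write $\phi_Q(x)=\phi(2^jx-k)$. The cubes $3Q$ and $5Q$ are the closed concentric dilates of $Q$. We fix two smooth nonnegative functions:

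- $\psi\not\equiv0$, compactly supported in $(0,1)^d$;
- $\varphi$, equal to $1$ on $[-1,2]^d$ and supported in $[-2,3]^d$.

The kernel $K_j$ is symmetric, integrates to $1$ in each variable, and satisfies
$$|K_j(x,x')|\lesssim2^{jd}\,\mathbf 1\{x'\in Q_j(x)\}.\tag{7}$$
Hence $P_j$ is uniformly bounded on $L^r(Q)$ for $Q\in\mathcal D_j$. Let $M_j$ be the operator that averages over each cube of $\mathcal D_j$.

Let $|f|_{s,p,Q}$ be the top-order seminorm of $W^{s,p}(Q)$. For $p<\infty$ and disjoint cubes $R\subset Q$, we have $\sum_R|f|_{s,p,R}^p\le|f|_{s,p,Q}^p$.

### A.2 Basic Lemmas

**Lemma 1 (Standard Sobolev Facts).** *Let $f\in\mathcal F$.*

*(i) (Embedding [16, 17].) We have $\|f\|_r\lesssim1$ if $r<\infty$ and $1/r\ge\beta$. This also holds for $r=\infty$ if $\beta<0$ or $(s,p)=(d,1)$.*

*(ii) (Trudinger's inequality [16, 18].) If $\beta=0$ and $p>1$, then $\|f\|_r\le Cr^{1-1/p}$ for $1\le r<\infty$, with $C$ independent of $r$.*

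*(iii) (Bramble–Hilbert [19].) For each cube $Q\subset\Omega$, some polynomial $\pi$ of degree less than $s$ satisfies $\|f-\pi\|_{L^p(Q)}\lesssim|Q|^\alpha|f|_{s,p,Q}$.*

*(iv) (Interpolation [16, 17].) We have $\|u\|_{W^{s,p}}\lesssim\|u\|_p^{1-s/m}\|u\|_{W^{m,p}}^{s/m}$. For non-integer $s$, the norm $\|u\|_{W^{s,p}}$ is equivalent to the $\ell^p(\mathbb Z)$ norm of $2^{ks}\mathcal K(2^{-km},u)$, where $\mathcal K(t,u)=\inf_w(\|u-w\|_p+t\|w\|_{W^{m,p}})$.*

By (iv) and bounded overlap, every fixed $\phi\in C_c^\infty(\mathbb R^d)$ satisfies, for $h\le1$,
$$\Big\|\sum_{k\in\mathbb Z^d}c_k\,\phi(\cdot/h-k)\Big\|_{W^{s,p}}\lesssim h^{d/p-s}\|c\|_{\ell^p}.\tag{8}$$

**Lemma 2 (Approximation).** *If $f\in\mathcal F$, $1\le r<\infty$ and $1/r>\beta$, then*
$$\|f-P_jf\|_r\lesssim2^{-jd(\alpha-(1/p-1/r)_+)}.$$
*If $s\le1$, then also $\|f-M_jf\|_p\lesssim2^{-js}$.*

*Proof.* Summing Lemma 1(iii) over $\mathcal D_j$ gives the case $r\le p$ and the last claim. For $r>p$, equivalence of norms on $\mathcal P$ gives
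$$\|P_{k+1}f-P_kf\|_r\lesssim2^{kd(1/p-1/r)}\|P_{k+1}f-P_kf\|_p\lesssim2^{kd(\beta-1/r)}.$$
Now sum over $k\ge j$. ∎

**Lemma 3 (von Bahr–Esseen).** *For independent centered $X_i$ and $1\le t\le2$, we have $\mathbb E|\sum_iX_i|^t\le2\sum_i\mathbb E|X_i|^t$. Consequently, let the vectors $(X_i,X_{i1},\dots,X_{il})$ be independent, with $X_{ik}\ge0$ and $|X_i|\le\sum_kX_{ik}$. Then for any $t_1,\dots,t_l\in[1,2]$,*
$$\mathbb E\Big|\sum_i(X_i-\mathbb EX_i)\Big|\le4\sum_k\Big(\sum_i\mathbb EX_{ik}^{t_k}\Big)^{1/t_k}.$$

*Proof.* The first claim is in [20]. For the second, split $X_i$ into the pieces $X_iX_{ik}/\sum_{k'}X_{ik'}$, with $0/0=0$. Center each piece and apply the first claim. ∎

**Lemma 4 (Two Fuzzy Hypotheses; cf. [21, Theorem 2.15]).** *Let $\mu_0,\mu_1$ be priors on $(f,\sigma)$, with data laws $\mathbb P_0,\mathbb P_1$. Suppose that under each $\mu_\theta$, with probability at least $1-\eta$, the parameter belongs to the model and $(2\theta-1)(I_f^q-c)\ge\Delta$. Then every estimator has worst-case risk at least*
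$$\tfrac\Delta2\big(1-\mathrm{TV}(\mathbb P_0,\mathbb P_1)-2\eta\big).$$

*Proof.* Let $\mathcal R$ be that risk. By Markov's inequality, $\mathbb P_0(\hat H>c)$ and $\mathbb P_1(\hat H\le c)$ are both at most $\eta+\mathcal R/\Delta$. Their sum is at least $1-\mathrm{TV}$. ∎

## B Proof of the Lower Bounds in Section 2

Put $N=2^{Jd}\ge2n$, and let $c>0$ be a small constant. In Cases I–III we fix a sequential rule. The functions used there lie in $\mathcal F$ by (8).

**(Case I) The term $n^{-1/2-\alpha}$.** Take $f=c(1+N^{-\alpha}\sum_{Q\in\mathcal D_J}\eta_Q\psi_Q)$ with independent fair signs $\eta_Q$. By the binomial theorem, $I_f^q=A+\delta\sum_Q\eta_Q$, where $A$ and $\delta\gtrsim N^{-1-\alpha}$ are deterministic.

Condition on the noise, the rule's randomness, and the visited cubes with their signs. At least $n$ signs remain independent and fair. Their sum is symmetric, with mean absolute value $\gtrsim\sqrt n$. The risk is therefore $\gtrsim\delta\sqrt n\gtrsim n^{-1/2-\alpha}$.

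**(Case II) The term $n^{\max\{\beta,q\beta\}-1}$.** Under $f_0=c$, some $Q\in\mathcal D_J$ is visited with probability at most $1/2$. Put $f_1=c(1+N^\beta\psi_Q)$. With the same noise and randomness, the two runs agree unless the first one visits $Q$. Hence $\mathrm{TV}\le1/2$. Moreover,
$$I_{f_1}^q-I_{f_0}^q\gtrsim N^{\beta-1}+N^{q\beta-1},$$
so Lemma 4 applies. The same construction shows that no rule is uniformly consistent when $q\beta\ge1$.

**(Case III) The term $\sigma n^{-1/2}$.** For $\sigma>0$, take $f_0=c$ and $f_1=c(1+\sigma n^{-1/2})$. By the chain rule, the Kullback–Leibler divergence is $c^2/2$. The moments differ by at least $c^q\sigma n^{-1/2}$. Apply Pinsker's inequality and Lemma 4.

**(Case IV) The critical term for uniform nodes.** Let $s=d/p$, and consider the Moser-type function $F(x)=\sum_{j=1}^J\varphi(2^jx)$. We claim that $\|F\|_{W^{s,p}}\lesssim J^{1/p}$.

The $j$-th summand has $L^p$ norm $\lesssim2^{-js}$. For integer $s$, its derivatives of orders $1,\dots,s$ have bounded $L^p$ norms. Within $\Omega$ they are supported in the shells $2\le2^j|x|_\infty\le3$, which are disjoint. This proves the claim for integer $s$. For non-integer $s$,
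$$2^{ks}\mathcal K(2^{-km},F)\lesssim\sum_{j=1}^J\min\{2^{(k-j)s},\,2^{(j-k)(m-s)}\}.$$
The claim then follows from Young's convolution inequality and Lemma 1(iv).

On $Q=[0,2^{-J})^d$ we have $F=J$. The functions $f_0=cJ^{-1/p}F$ and $f_1=f_0+c\psi_Q$ lie in $\mathcal F$, and their moments differ by $\gtrsim N^{-1}J^{(q-1)(1-1/p)}$. Uniform nodes hit $Q$ with probability at most $1/2$. Lemma 4 completes the proof of Theorem 1. ∎

## C Proof of the Upper Bounds in Section 3

### C.1 Proof of Theorem 2 (Regression)

The interpolation nodes are selected without reference to the noise. Given the nodes, (5) bounds $|g_1(x)|$ by $C\sigma$ times the largest modulus of $k_0$ standard normal variables. This proves the second bound.

For the first, put $h_j=f-P_jf$ and $\lambda_j=2^{(J-j)d}$. Let $A_j(x)$ be the event that level $j$ is used at $x$. Interpolation reproduces $P_jf$ on $Q_j(x)$. So on $A_j(x)$, (5) gives
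$$|g_0(x)|^r\lesssim|h_j(x)|^r+\sum_{i\in S_1}\mathbf 1\{x_i\in Q_j(x)\}\,|h_j(x_i)|^r.\tag{9}$$

Let $j<J$ and $i\in S_1$. On $A_j(x)$, some box of $Q_{j+1}(x)$ contains none of the $n/4-1$ nodes of $S_1$ other than $x_i$. That event is independent of $x_i$, so
$$\mathbb P(A_j(x)\mid x_i)\lesssim e^{-c\lambda_j}.$$
This bound is trivial for $j=J$. If no level is used at $x$, then $g_0(x)=-f(x)$ and $\Omega$ is not covered, an event of probability $\lesssim e^{-cn}$.

Take expectations in (9) and integrate over $x$. Since $n2^{-jd}\le\lambda_j$, we obtain
$$\mathbb E\|g_0\|_r^r\lesssim\sum_{j=0}^J(1+\lambda_j)e^{-c\lambda_j}\|h_j\|_r^r+e^{-cn}\|f\|_r^r.$$
By Lemma 2, $\|h_j\|_r\lesssim(\lambda_j/n)^{\alpha-(1/p-1/r)_+}$. The exponential factor absorbs the powers of $\lambda_j$, and Lemma 1(i) bounds the last term. ∎

### C.2 Proof of Theorem 3 (Uniform Nodes)

The generating function gives
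$$\mathrm{He}_q(u+\sigma\xi;\sigma^2)=\sum_{k=0}^q\binom qku^{q-k}\sigma^k\,\mathrm{He}_k(\xi;1).$$
The terms with $k\ge1$ have mean zero, so $\hat H(\sigma^2)$ is unbiased given $S_1$. Combine this identity with $|u^q-w^q|\lesssim|u|^{q-1}|u-w|+|u-w|^q$. At a fresh observation $(x,y)$ we get
$$|\mathrm{He}_q(y;\sigma^2)-\hat f^q|\lesssim|g_0|^q+|f|^{q-1}|g_0|+Z,\tag{10}$$
where
$$Z=(1+|f|)^{q-1}\big(\sigma(1+|\xi|)^q+|g_1|+|g_1|^q\big).$$

Apply Lemma 3 given $S_1$, and then Jensen's inequality. Each term $X$ on the right of (10) contributes to the risk at most a constant times its *cost* $n^{1/t-1}(\mathbb EX^t)^{1/t}$. We may choose $t\in[1,2]$ separately for each term. Below, $\langle u\rangle$ denotes the point of $[\frac12,1]$ nearest to $u$.

**The noise term.** Take $1/t=\langle q\beta\rangle$. Then $\|(1+|f|)^{q-1}\|_t\lesssim1$ by Lemma 1(i). By Theorem 2, the cost is
$$\lesssim\sigma n^{1/t-1}\le\sigma n^{-1/2}+n^{q\beta-1}.$$

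**The propagated term.** Take $1/t=\langle q/p\rangle$ and apply Theorem 2 with $r=qt$. If $p>2q$, the cost is $\lesssim n^{-1/2-q\alpha}$. Otherwise $qt=\max\{p,q\}$, so $1/(qt)>\beta$, and the cost is
$$\lesssim n^{1/t-1}\,n^{q\beta-1/t}=n^{q\beta-1}.$$

**The influence term.** For $q=1$ it equals the propagated term. For $q\ge2$ there are three cases.

*(Case I) $\beta\ne0$ or $p=1$.* Here $\|f\|_{1/\beta_+}\lesssim1$. Put
$$b=(q-1)\beta_+,\qquad\frac1t=\Big\langle b+\frac1p\Big\rangle,\qquad\frac1r=\frac1t-b.$$
Hölder's inequality gives $\||f|^{q-1}g_0\|_t\lesssim\|g_0\|_r$. If $b+1/p<1/2$, then $t=2$ and $r<p$, so the cost is $\lesssim n^{-1/2-\alpha}$. Otherwise $1/r=\min\{1/p,1-b\}>\beta_+$, and the cost is
$$\lesssim n^{1/t-1+\beta-1/r}=n^{b+\beta-1}=n^{\max\{\beta,q\beta\}-1}.$$

*(Case II) $\beta=0$ and $p>2$.* Now $f$ is bounded in every $L^r$ with $r<\infty$. Thus $\||f|^{q-1}g_0\|_2\lesssim\|g_0\|_p$, and the cost with $t=2$ is $\lesssim n^{-1/2-\alpha}$.

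*(Case III) Critical parameters.* By (7) and Lemma 1(ii) with $r=J$,
$$\|P_Jf\|_\infty\le C\,2^{Jd/r}\|f\|_r\lesssim J^{1-1/p}.$$
Young's inequality gives
$$|f|^{q-1}|g_0|\lesssim|P_Jf|^{q-1}|g_0|+|f-P_Jf|^q+|g_0|^q.\tag{11}$$
With $t=p$, the first term costs $\lesssim J^{(q-1)(1-1/p)}n^{1/p-1-\alpha}$, which is the critical term of (2). The other two are bounded like the propagated term, using Lemma 2 for $f-P_Jf$. ∎

### C.3 Proof of Theorem 4 (Sequential Nodes)

By Theorem 3, we may assume critical parameters. It suffices to reach risk $O(n^{-1}+\sigma n^{-1/2})$ with at most $Cn$ nodes.

To *probe* a cube $R$, draw one uniform node from each $T_k(R)$ and interpolate the observations. Call the result $\hat f_R$, and write $\hat f_R=f+g_0+g_1$ on $R$ as before. By (5), for every $\pi\in\mathcal P$ and $r<\infty$,
$$\mathbb E\|f+g_0-\pi\|_{L^\infty(R)}^r\lesssim|R|^{-1}\|f-\pi\|_{L^r(R)}^r,\qquad\mathbb E\|g_1\|_{L^\infty(R)}^r\lesssim\sigma^r.\tag{12}$$
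In particular, $\mathbb E\|g_0\|_{L^r(R)}^r\lesssim\|f-\pi\|_{L^r(R)}^r$.

**First round.** Probe every $Q\in\mathcal D_J$, and put
$$w_Q=(1+\|\hat f_Q\|_{L^\infty(Q)})^{q-1},\qquad w_Q^*=(1+\|P_Jf\|_{L^\infty(Q)})^{q-1},\qquad\bar w=2^{-Jd}\sum_Qw_Q.$$
For $r\ge p$, Lemma 2 gives $\|f-P_Jf\|_r^r\lesssim2^{-Jd}$. By (12), every moment of $e_Q=\|\hat f_Q-P_Jf\|_{L^\infty(Q)}$ is therefore bounded uniformly in $Q$ and $n$.

We have $w_Q^*/w_Q\le(1+e_Q)^{q-1}$. By Jensen's inequality and equivalence of norms on $\mathcal P$, also $\mathbb E\bar w^r\lesssim1+\|P_Jf\|_{r(q-1)}^{r(q-1)}\lesssim1$. Cauchy–Schwarz now gives
$$\mathbb E(\bar w\,w_Q^*/w_Q)^p\lesssim1.\tag{13}$$

**Second round.** Split each $Q$ into the smallest number of congruent dyadic cubes $R$ such that $|R|\le|Q|\,\bar w/w_Q$. The total number of cubes is at most $2^d\sum_Q(1+w_Q/\bar w)\lesssim n$. Probe each $R$ afresh, observe $y_R$ at one more uniform node $x_R\in R$, and output
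$$\sum_R\Big[\int_R\hat f_R^q+|R|\big(\mathrm{He}_q(y_R;\sigma^2)-\hat f_R(x_R)^q\big)\Big].$$

Given all probes, the output is unbiased and its summands are independent. We apply Lemma 3 with the bounds (10) and (11).

Since $|R|\le1/n$, the term $Z$ contributes $\lesssim\sigma n^{-1/2}$ with $t=2$. Since $q\ge p$, the terms $|g_0|^q+|f-P_Jf|^q$ contribute $\lesssim\|f-P_Jf\|_q^q\lesssim n^{-1}$ with $t=1$.

For the remaining term take $t=p$, and recall that $\alpha p=1$. Given the first round, (12) and Lemma 1(iii) yield
$$\sum_Q\sum_{R\subset Q}|R|^{p-1}(w_Q^*)^p\,\mathbb E\|g_0\|_{L^p(R)}^p\lesssim\sum_Q\sum_{R\subset Q}(|R|w_Q^*)^p|f|_{s,p,R}^p\le n^{-p}\sum_Q\Big(\frac{\bar w\,w_Q^*}{w_Q}\Big)^p|f|_{s,p,Q}^p.$$
By (13), the expectation of the right side is $\lesssim n^{-p}$. So this term also contributes $\lesssim n^{-1}$. ∎

## D Proof of the Lower and Upper Bounds in Section 4

### D.1 Proof of Theorem 5 (Lower Bound)

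Theorem 1 gives the term $\rho_n(\bar\sigma)$. If $d\le4s$, then $4s/(d+4s)\ge\frac12$ and $\kappa\ge\frac12+\alpha$, so $D_n\lesssim\rho_n$. We therefore assume $d>4s$.

Let $c_1$ be a small constant. Suppose that $h=2^{-J'}$ satisfies one of the conditions
$$\text{(a)}\ \ n^2h^{d+4s}\le c_1\bar\sigma^4,\qquad\qquad\text{(b)}\ \ s>1\ \text{ and }\ n(2^Jh)^{d+4s-4}\le c_1.$$
Either condition forces $J'\ge J$. We will show that the risk is $\gtrsim a^2$, where $a=\min\{\bar\sigma,h^s\}$.

This implies the theorem. The largest $h$ allowed by (a) has $h^{2s}\asymp(\bar\sigma^2/n)^{4s/(d+4s)}$, and the largest allowed by (b) has $h^{2s}\asymp n^{-\kappa}$. For $s\le1$, condition (a) is enough, because then $\kappa=4\alpha$ and
$$\min\{\bar\sigma^2,n^{-4\alpha}\}\le(\bar\sigma^2)^{\frac{4\alpha}{1+4\alpha}}(n^{-4\alpha})^{\frac1{1+4\alpha}}=(\bar\sigma^2/n)^{\frac{4s}{d+4s}}.$$
By Theorem 1, we may also assume $a^2\ge C_1n^{-1/2-\alpha}$ for a large constant $C_1$.

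**Step 1: the priors.** All coefficients $\zeta$ below are independent standard normal variables. Choose $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\chi(\cdot-k)^2=1$. Set
$$W(x)=\sum_k\zeta_k\,\chi(2x/h-k),$$
keeping the $O(h^{-d})$ terms that meet $\Omega$. Then $\operatorname{Var}W(x)=1$, and $W(x),W(x')$ are independent when $|x-x'|_\infty\ge h$.

Next put $\varphi^0=\varphi$, and let $\varphi^l$ be $\varphi$ times the $l$-th coordinate for $1\le l\le d$. Define the masking field
$$B=\sum_{j=J}^{J'}b_j\sum_{Q\in\mathcal D_j}\sum_{l=0}^d\zeta_{Q,l}\,\varphi_Q^l,\qquad b_j=2^{-js}\,2^{-(j-J)}.$$
For $\theta\in\{0,1\}$, the prior $\mu_\theta$ is given by
$$f=c_0G_\theta,\qquad G_\theta=1+B+\theta aW,\qquad\sigma^2=\bar\sigma^2-\theta c_0^2a^2.$$

Since $p<\infty$, (8) gives
$$\mathbb E\|G_\theta\|_{W^{s,p}}\lesssim1+\sum_jb_j2^{js}+ah^{-s}\lesssim1.$$
Fix $c_0\le\frac12$ so small that $f\in\mathcal F$ with probability at least $15/16$. This choice does not depend on $c_1$. Both noise levels lie in $[\bar\sigma/2,\bar\sigma]$.

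**Step 2: separation of the moments.** The function $v\mapsto\mathbb E(1+\sqrt v\,\zeta)^q$ is a polynomial with nonnegative coefficients, and its linear coefficient is $\binom q2\ge1$. Hence
$$\mathbb E\int G_1^q-\mathbb E\int G_0^q\ge a^2.$$

Write $G_\theta=1+\sum_\iota\zeta_\iota e_\iota$. At each scale the supports of the $e_\iota$ have bounded overlap. By Cauchy–Schwarz, every $u\in L^2$ satisfies
$$\sum_\iota\Big(\int ue_\iota\Big)^2\lesssim\Big(\sum_jb_j^22^{-jd}+a^2h^d\Big)\|u\|_2^2\lesssim n^{-1-2\alpha}\|u\|_2^2.$$
The pointwise variance of $G_\theta$ is bounded, so $\mathbb E\|G_\theta^{q-1}\|_2^2\lesssim1$. The Gaussian Poincaré inequality $\operatorname{Var}\Phi(\zeta)\le\mathbb E|\nabla\Phi(\zeta)|^2$ then gives
$$\operatorname{Var}\int G_\theta^q\lesssim n^{-1-2\alpha}.$$
For large $C_1$, Chebyshev's inequality puts $\int G_\theta^q$ within $a^2/4$ of its mean with probability at least $15/16$. Thus Lemma 4 applies with $\eta=1/8$ and $\Delta=c_0^qa^2/4$. It remains to prove $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\le1/4$.

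**Step 3: reduction to close pairs.** Given the nodes, the observations are Gaussian, with the same mean under both priors. Their covariance matrices $\Sigma_0$ and $\Sigma_1$ have equal diagonals. For $i\ne k$,
$$|(\Sigma_1-\Sigma_0)_{ik}|\le a^2\,\mathbf 1\{|x_i-x_k|_\infty<h\}.$$

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$, and put $S=\sum_i\lambda_i^2$. If $S\le1/4$, the conditional Kullback–Leibler divergence is
$$\tfrac12\sum_i\big(\lambda_i-\log(1+\lambda_i)\big)\le S/2.$$
By Pinsker's inequality, the conditional total variation is then at most $2\sqrt S$. This bound is trivial when $S>1/4$. Hence $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\le2\sqrt{\mathbb ES}$.

Suppose that $\Sigma_0\succeq V=\operatorname{diag}(v_1,\dots,v_n)\succ0$. Then $\Sigma_0^{-1/2}V^{1/2}$ is a contraction, and so
$$S\le\|V^{-1/2}(\Sigma_1-\Sigma_0)V^{-1/2}\|_F^2\le a^4\sum_{i\ne k}\frac{\mathbf 1\{|x_i-x_k|_\infty<h\}}{v_iv_k}.\tag{14}$$
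Under (a), take $v_i=\bar\sigma^2$. This gives $\mathbb ES\lesssim n^2h^{d+4s}/\bar\sigma^4\le c_1$.

**Step 4: the effective noise under (b).** We have $\Sigma_0=\bar\sigma^2I+\sum_Q\Sigma_Q$, where $\Sigma_Q\succeq0$ is the contribution of $\zeta_{Q,0},\dots,\zeta_{Q,d}$. Say that $Q\in\mathcal D_j$, $J\le j\le J'$, *isolates* $\{i,k\}$ if $x_i,x_k\in3Q$ and no other node lies in $5Q$.

In that case $\Sigma_Q$ vanishes outside the block $\{i,k\}$. On this block it is $c_0^2b_j^2$ times the Gram matrix of two bounded vectors $(1,t)$ and $(1,t')$, where $t-t'=2^j(x_i-x_k)$. That Gram matrix has determinant at least $|t-t'|^2$ and bounded trace. So the least eigenvalue of the block is
$$\gtrsim(b_j2^j)^2\,|x_i-x_k|^2.\tag{15}$$
Let $v_i$ be $\bar\sigma^2$ plus the sum of these least eigenvalues over all cubes that isolate a pair containing $i$. Each cube isolates at most one pair, so $\Sigma_0\succeq\operatorname{diag}(v_i)$.

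Condition on $x_1,x_2$ with $|x_1-x_2|_\infty<h$. Both nodes lie in $3Q_j(x_1)$ for all $J\le j\le J'$. Let $j^*$ be the least such $j$ for which $5Q_j(x_1)$ contains no other node, and put $j^*=\infty$ if there is none. A union bound at level $j-1$, or at level $J'$, gives
$$\mathbb P(j^*=j\mid x_1,x_2)\lesssim2^{-(j-J)d},\qquad\mathbb P(j^*=\infty\mid x_1,x_2)\lesssim nh^d.\tag{16}$$
The first bound is trivial for $j=J$.

On $\{j^*=j\}$, both $v_1$ and $v_2$ are bounded below by (15), where $b_j2^j=2^{-J(s-1)}2^{-(j-J)s}$. On $\{j^*=\infty\}$ we use $v_1,v_2\ge a^2$. By symmetry, (14) and (16) give
$$\mathbb ES\lesssim n^2h^{4s}\,2^{4J(s-1)}\sum_{j\ge J}2^{-(j-J)(d-4s)}\int_{|t|_\infty<h}\frac{dt}{|t|^4}\;+\;n^3h^{2d}.\tag{17}$$
Since $d>4s>4$, the sum converges and the integral is $\lesssim h^{d-4}$. With $u=2^Jh\le1$, we conclude that
$$\mathbb ES\lesssim nu^{d+4s-4}+nu^{2d}\le2c_1.$$

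Under either condition, a small enough $c_1$ gives $\mathrm{TV}\le1/4$. ∎

### D.2 Proof of Theorem 6 (Upper Bound)

**Step 1: reduction to the variance.** For $v,v'\in[0,1]$,
$$|\mathrm{He}_q(y;v)-\mathrm{He}_q(y;v')|\lesssim|v-v'|\,(1+|y|)^{q-2}.\tag{18}$$
The estimate $\hat v$ is independent of $S_2$, and $\mathbb E(1+|y_i|)^{q-2}\lesssim1$. By Theorem 3,
$$\mathbb E|\hat H(\hat v)-I_f^q|\lesssim\rho_n(\bar\sigma)+\min\{\bar\sigma^2,\ \mathbb E|U-\sigma^2|\}.\tag{19}$$
Put $L=2^{(J'-J)d}$, $N=2^{J'd}\asymp nL$ and $g=\hat f-f$. Note that $f\in L^2$, because $\beta<1/q\le1/2$.

**Step 2: the bias.** The fit $\hat f$ is polynomial on each cube of $\mathcal D_J$, so $P_{J'}\hat f=\hat f$. Since $K_{J'}$ integrates to $1$,
$$\mathbb E[U\mid S_1]-\sigma^2=\frac12\iint K_{J'}(x,x')\,(g(x)-g(x'))^2\,dx\,dx'=\|g\|_2^2-\|P_{J'}g\|_2^2=\|f-P_{J'}f\|_2^2.$$

**Step 3: the fluctuation.** Condition on $S_1$, and write $X=(x,\xi)$ for a data point. Consider a kernel with
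$$|H(X,X')|\le N\,\mathbf 1\{x'\in Q_{J'}(x)\}\,\big(u(X)+u(X')\big),\qquad u\ge0.$$
For $t\in[1,2]$ we have $\|H\|_{L^t}\lesssim N^{1-1/t}\|u\|_{L^t}$. By Jensen's inequality, $\mathbb E[H\mid X]$ and $\mathbb E[H\mid X']$ have $L^t$ norm $\lesssim\|u\|_{L^t}$.

Take the Hoeffding decomposition of the average of $H$ over $S_3\times S_4$. Apply Lemma 3 once to each linear part. Apply it twice, once in each batch, to the degenerate part. The mean absolute deviation of the average is then
$$\lesssim\big(n^{1/t-1}+n^{2(1/t-1)}N^{1-1/t}\big)\|u\|_{L^t}\lesssim(L/n)^{1-1/t}\|u\|_{L^t}.$$

The function $M_{J'}g_0$ cancels from $z_i-z_k$ when both nodes lie in the same cube. By (7) and the splitting used in Lemma 3, the kernel of $U$ is therefore a sum of two kernels of the above form. Up to constants, they have
$$u=(g_0-M_{J'}g_0)^2\qquad\text{and}\qquad u=g_1^2+\sigma^2\xi^2.$$
Let $r$ be the point of $[2,4]$ nearest to $p$, and put $\nu=1-2/r$. Use $t=r/2$ for the first kernel and $t=2$ for the second. Together with Step 2 and Theorem 2, this gives
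$$\mathbb E|U-\sigma^2|\lesssim\|f-P_{J'}f\|_2^2+\bar\sigma^2(L/n)^{1/2}+(L/n)^\nu\,\mathbb E\|g_0-M_{J'}g_0\|_r^2.\tag{20}$$

If $p\le2$, take $L=1$. By Lemma 2 and Theorem 2, the right side of (20) is $\lesssim n^{2\beta-1}+\bar\sigma^2n^{-1/2}\lesssim\rho_n(\bar\sigma)$, and we are done. From now on $p>2$, so that $r\le p$ and $\nu>0$.

**Step 4: oscillation of the residual.** Let $w$ be in the range of $P_j$, with $j\le J'$. Poincaré's inequality and equivalence of norms on $\mathcal P$ give
$$\|w-M_{J'}w\|_r\lesssim2^{j-J'}\|w\|_r.$$
For $s>1$, write
$$-g_0=(f-P_{J'}f)+\sum_{j=J+1}^{J'}(P_jf-P_{j-1}f)+(P_Jf-f-g_0).$$
The last bracket is in the range of $P_J$. By Lemma 2,
$$\|g_0-M_{J'}g_0\|_r\lesssim2^{-J's}+\sum_{j>J}2^{j-J'}2^{-js}+2^{J-J'}(n^{-\alpha}+\|g_0\|_r)\lesssim L^{-1/d}(n^{-\alpha}+\|g_0\|_r).$$
For $s\le1$, write instead $-g_0=(f-M_Jf)+(M_Jf-f-g_0)$. The same reasoning gives
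$$\|g_0-M_{J'}g_0\|_r\lesssim\|f-M_{J'}f\|_r+L^{-1/d}(n^{-\alpha}+\|g_0\|_r).$$
In both cases, Theorem 2 and Lemma 2 turn (20) into
$$\mathbb E|U-\sigma^2|\lesssim(nL)^{-2\alpha}+\bar\sigma^2(L/n)^{1/2}+(L/n)^\nu\,n^{-2\alpha}L^{-2\min\{s,1\}/d}.\tag{21}$$

**Step 5: choice of $J'$.** Put
$$L_1=n^{-1}(n/\bar\sigma^2)^{2/(1+4\alpha)},\qquad L_2=n^{\nu/(\nu+2(s-1)_+/d)}.$$
The second term of (21) is at most the first when $L\le L_1$. The third is at most the first when $L\le L_2$. Let $L$ be the largest power of $2^d$ not exceeding $\max\{1,\min\{L_1,L_2\}\}$. Then
$$\mathbb E|U-\sigma^2|\lesssim\bar\sigma^2n^{-1/2}+(\bar\sigma^2/n)^{4s/(d+4s)}+n^{-\kappa_\nu}.$$
With (19), this proves the assertion under (4). If (4) fails, one of the following cases applies.

*(Case I) $p\ge4$ or $s\le1$.* Then $\kappa_\nu=\kappa$.

*(Case II) $s\ge d/2$.* Then $\kappa_\nu\ge2\alpha\ge\frac12+\alpha$, so $n^{-\kappa_\nu}\le\rho_n(\bar\sigma)$.

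*(Case III) $2<p<4$, $s>1$ and $\nu\le2/d$.* For every $L\ge1$, the third term of (21) is at most $n^{-\nu-2\alpha}=n^{2\beta-1}\le\rho_n(\bar\sigma)$. We may therefore replace $L_2$ by $n$ in the choice of $L$. This replaces $n^{-\kappa_\nu}$ by $n^{-4\alpha}\le n^{-\kappa}$.

In each case, (19) gives the bound $\rho_n(\bar\sigma)+D_n(\bar\sigma)$. ∎
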